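\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Sph}{\mathbb S}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\M}{\mathrm M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\inte}{int}

\title{Floating bodies do not detect central symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In every dimension $n\ge3$ and for every density other than $1/2$, we construct convex bodies with no center of symmetry whose floating body is centrally symmetric. We do the same for the Ulam floating body. This answers two questions stated by Huang, Slomka and Werner. The examples are arbitrarily close to the ball, and they come in connected families of arbitrarily large dimension along which the floating body, respectively the Ulam floating body, does not change. In particular, at none of these densities is a convex body determined by its surface of flotation, or by its surface of buoyancy, even locally.
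\end{abstract}

\maketitle

\section{Introduction}

\subsection{Floating bodies and Ulam floating bodies}

Let $K\subset\R^n$ be a convex body of volume $|K|$, and let $0<\delta<|K|$. For each $\xi\in\Sph^{n-1}$, choose $h(\xi)$ so that the cap $K\cap\{\ip x\xi\ge h(\xi)\}$ has volume $\delta$. The \emph{convex floating body} of \cite{BL,SW} is
\[
K_\delta=\bigcap_{\xi\in\Sph^{n-1}}\{x:\ip x\xi\le h(\xi)\}.
\]
The \emph{Ulam floating body} $\M_\delta(K)$ of Huang, Slomka and Werner \cite{HSW} is the convex body bounded by the barycenters of the caps. Its support function at $\xi$ is the mean of $\ip x\xi$ over the cap in direction $\xi$.

If $|K|=1$ and $K$ is made of material of density $\delta$, the caps are the submerged parts of $K$. The boundary of $\M_\delta(K)$ is then Dupin's surface of buoyancy. For $\delta<1/2$ and the bodies considered below, the boundary of $K_\delta$ is his surface of flotation.

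\subsection{The symmetry problem}

What does one of these surfaces say about $K$? Ulam's Problem 19 in \cite{Scot} is the best known instance of this question. As explained in \cite{HSW}, it asks whether $K$ is a ball whenever $\M_\delta(K)$ is. There are planar counterexamples by Auerbach \cite{Au} at density $1/2$ and by Wegner \cite{We} at certain other densities. For $n\ge3$, Ryabogin \cite{Ry} found counterexamples at density $1/2$.

That density is degenerate. If $|K|=1$ and the barycenter of $K$ is the origin, then by \cite[Proposition 2.2]{HSW}
\begin{equation}\label{eq:compl}
\M_{1-\delta}(K)=-\frac{\delta}{1-\delta}\,\M_\delta(K).
\end{equation}
So $\M_{1/2}(K)$ is always centrally symmetric, and it carries only half as much data as $K$. At other densities there is no such loss. In \cite[Section 2.2]{HSW} it is stated as an open problem whether $K$ is centrally symmetric if and only if $K_\delta$ is, and the same question is raised for $\M_\delta(K)$.

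The known uniqueness theorems concern special bodies or many densities. The whole family $(\M_\delta(K))_\delta$ determines $K$ \cite{KM}. Dann, Herscovici and Myroshnychenko \cite{DHM} proved that the water planes at a single density $\delta\ne1/2$ determine a polytope among polytopes. For the related Barker--Larman problem on non-central sections, infinitely many distances suffice \cite{FRSY}, while Haddad \cite{Had} gave a computer-assisted, origin-symmetric counterexample in $\R^4$ for one particular value of the section volume.

\subsection{Main results}

\subsubsection{\textbf{Symmetry}}
Both questions from \cite{HSW} have a negative answer, with no restriction on the density.

\begin{thm}\label{thm:sym}
Let $n\ge3$ and $k\ge2$.
\begin{enumerate}
\item[(i)] For every $0<\delta<1/2$ there is a convex body $K\subset\R^n$ of volume $1$, with no center of symmetry, such that $K_\delta=-K_\delta$.
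\item[(ii)] For every $0<\delta<1$, $\delta\neq1/2$, there is a convex body $K\subset\R^n$ of volume $1$, with no center of symmetry, such that $\M_\delta(K)=-\M_\delta(K)$.
\end{enumerate}
In both cases $K$ can be taken to be a body of revolution with $C^k$ boundary, arbitrarily $C^k$-close to a ball.
\end{thm}

\subsubsection{\textbf{Deformations with a fixed floating body}}
The examples are not isolated. Sets of convex bodies carry the Hausdorff metric, and dimension means covering dimension.

\begin{thm}\label{thm:fam}
In each case of Theorem \ref{thm:sym}, and for every $m\ge1$, there is a compact connected set of dimension at least $m$ that consists of bodies with all the stated properties, and on which $K_\delta$, respectively $\M_\delta(K)$, is constant. Each member is congruent to at most one other member.
\end{thm}

\subsubsection{\textbf{Flexibility near the poles}}
Both theorems follow from the next one. It provides a symmetric body whose polar caps can be deformed at will, the effect being compensated elsewhere up to a finite-dimensional error. A function on $\Sph^{n-1}$ is \emph{zonal} if it depends only on $\ip\xi{e_1}$. We write $K(\rho)$ for the body with radial function $\rho$, and $\iota u(\xi)=u(-\xi)$.

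\begin{thm}\label{thm:flex}
Let $n\ge3$, $0<\delta<1/2$, $k\ge2$ and $\eps>0$. For $K=K(\rho)$, let $\Psi_0(\rho)$ and $\Psi_1(\rho)$ be the support functions of $K_{\delta|K|}$ and $\M_{\delta|K|}(K)$. Fix $j\in\{0,1\}$. There exist a zonal $C^\infty$ function $\rho_*=\iota\rho_*$, a neighborhood $U$ of $\{\pm e_1\}$, an integer $N$, and a continuous map $u\mapsto\rho[u]$ from a neighborhood of $0$ in the zonal $C^\infty$ functions to the zonal $C^k$ functions, such that
\begin{enumerate}
\item[(i)] $\|\rho[u]-1\|_{C^k}<\eps$, and $\rho[u]=\rho_*+u$ on $U$;
\item[(ii)] $\Psi_j(\rho[u])-\Psi_j(\rho_*)$ is a polynomial in $\ip\xi{e_1}$ of degree less than $N$;
\item[(iii)] $\rho[\iota u]=\iota\rho[u]$.
\end{enumerate}
\end{thm}

Here is the mechanism. In a meridian plane, passing from one water line to the next through a common endpoint defines a circle diffeomorphism $f$. The barycenter of the water section divides its chord into parts of lengths $\ell_+$ and $\ell_-$. To leading order the linearized problem is
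\[
v-W\cdot(v\circ f)=w,\qquad |W|=(\ell_+/\ell_-)^{\frac{n-2}2+j}\,f' .
\]
We find bodies for which $f$ is nearly periodic, while the product of $\ell_+/\ell_-$ is larger than $1$ along attracting periodic orbits and smaller than $1$ along repelling ones. The equation is then underdetermined up to any prescribed order of smoothness. Solving it involves no small divisors, so no arithmetic condition on $\delta$ appears.

In the plane $\ell_+=\ell_-$, and the method does not apply. It also gives only finite, though arbitrary, smoothness. The common floating body is not claimed to be a ball, so Ulam's problem itself is not decided here.

A chord map of this kind was used for the Barker--Larman problem by Haddad and Ryabogin \cite{HR} and, with a Diophantine rotation number, by Haddad \cite{Had}. One-sided invertibility of weighted shifts with attracting and repelling orbits is well known in operator theory, see \cite{AM,KK}. The idea of removing finitely many obstructions by the Borsuk--Ulam theorem is taken from \cite{NRZ,Ry}.

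\subsection{Some additional notation}

From now on $n\ge3$ and $0<\delta<1/2$ are fixed, and the caps of $K$ have volume $\delta|K|$. For the unit ball, $h\equiv\cos\vp$ with $0<\vp<\pi/2$. We put
\[
\beta=\tfrac{n-2}2,\qquad \T=\R/2\pi\Z,\qquad \Theta=\{0,\pi\}\subset\T,\qquad e(\theta)=\cos\theta\,e_1+\sin\theta\,e_2 .
\]
Zonal functions are identified with even functions on $\T$, so that $\iota$ is the shift by $\pi$. A function on $\T$ is \emph{symmetric} if it is even and $\pi$-periodic. Smooth means $C^\infty$. The rotation by $\omega$ is $\tau_\omega$, iterates are written $f^i$, and a dot denotes a first variation. All radial functions are $C^2$-close to $1$.

In Section \ref{sec:chord} we construct $\rho_*$. In Section \ref{sec:def} we invert the linearized problem near $\rho_*$ and prove the three theorems.

\section{The chord map of a body of revolution}\label{sec:chord}

\subsection{Basic properties}

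For $K=K(\rho)$ write $h(\theta)=h(e(\theta))$, and for $j=0,1$ let
\[
J_ju(\theta)=\int_{\Sph^{n-1}}\big(\rho(\xi)\ip\xi{e(\theta)}-h(\theta)\big)_+^j\,\rho(\xi)^{n-1}u(\xi)\,d\xi ,
\]
where $x_+^0$ is the indicator of $x>0$. Let $A_0(\theta)$ be the volume of the section $K\cap\{\ip x{e(\theta)}=h(\theta)\}$, and let $A_1=\delta|K|$.

\begin{lem}\label{lem:basic}
We have $\Psi_0(\rho)=h$, and
\begin{equation}\label{eq:DPsi}
D\Psi_j(\rho)u=\frac{J_ju}{A_j}-B_j\int_{\Sph^{n-1}}\rho^{n-1}u,\qquad B_0=\frac\delta{A_0},\quad B_1=\frac{\Psi_1(\rho)-h}{|K|}.
\end{equation}
For $r\ge2$ the maps $\Psi_0:C^r\to C^{r+1}$ and $(\rho,u)\mapsto D\Psi_0(\rho)u:C^r\times C^{r-1}\to C^r$ are continuous, and $D\Psi_0(\rho):C^0\to C^1$ is bounded. If a uniformly bounded sequence $u_i$ tends to $0$ off a finite subset of $\T$, then $D\Psi_0(\rho)u_i\to0$ uniformly, and the derivatives of these functions tend to $0$ at every $\theta\notin\Theta$.
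\end{lem}

\begin{proof}
For $t$ near $\cos\vp$, consider the region $\{\xi:\rho(\xi)\ip\xi{e(\theta)}>t\}$. In polar coordinates about $e(\theta)$ its boundary is a graph, which is $C^r$ in all variables by the implicit function theorem. So $h\in C^r$. Differentiating the cap volume in $\theta$ gives Dupin's formula: the barycenter of the section is $he+h'e'$. This barycenter is a $C^r$ function of $\theta$, so $h\in C^{r+1}$, with continuous dependence on $\rho$ (compare \cite[Section 2.4]{HSW}). In particular $h$ is $C^2$-close to $\cos\vp$. Hence it is a support function, and equals $\Psi_0(\rho)$.

Varying the cap volume gives \eqref{eq:DPsi} for $j=0$. For $j=1$ use
\[
\Psi_1(\rho)=h+\frac1{\delta|K|}\int_K(\ip xe-h)_+\,dx,
\]
whose partial derivative in $h$ vanishes. Finally, $(J_0u)'$ is the integral over the boundary of the above region of $\rho^{n-1}u$ times the normal velocity, which is $C^{r-1}$. For $\theta\notin\Theta$ this boundary meets each parallel in a null set. The remaining claims follow.
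\end{proof}

Let $H$ be any even function that is $C^2$-close to $\cos\vp$, and put
\[
p(s,\theta)=\rho(s)\cos(s-\theta)-H(\theta).
\]
The line $L_\theta=\{\ip x{e(\theta)}=H(\theta)\}$ of the meridian plane meets $\partial K$ at the two zeros $s=s_\pm(\theta)$ of $p$, which are close to $\theta\pm\vp$. Define
\[
\ell_\pm(\theta)=\pm\partial_\theta p(s_\pm(\theta),\theta)>0,\qquad f=s_-^{-1}\circ s_+,\qquad \Lambda_q=\sum_{i=0}^{q-1}\log\frac{\ell_+}{\ell_-}\circ f^i .
\]
The numbers $\ell_\pm$ are the distances from $He+H'e'$ to the endpoints of the chord. We call $f$ the \emph{chord map} of $(\rho,H)$. If $H$ is not mentioned, then $H=h$. Since $s_-(\theta)=-s_+(-\theta)$,
\begin{equation}\label{eq:rev}
-f(-\theta)=f^{-1}(\theta),\qquad \ell_-(\theta)=\ell_+(-\theta).
\end{equation}
Let $\cG$ be the set of smooth orientation-preserving diffeomorphisms of $\T$ that satisfy the first identity and commute with $\tau_\pi$, with the $C^\infty$ topology. Smooth symmetric pairs have chord maps in $\cG$.

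The boundary point with polar angle $s_+(\theta)$ is $L_\theta\cap L_{f(\theta)}$. Thus $\rho$ is recovered from $H$ and $f$, and we write $\rho=\Gamma(H,f)$. The outer normal $\nu$ at this point, normalized by $\ip\nu{e(s_+)}=1$, equals $\alpha e(\theta)+\tilde\alpha e(f(\theta))$ with $\alpha,\tilde\alpha>0$. Varying the equations of the two lines gives
\begin{equation}\label{eq:var}
\dot\rho\circ s_+=\alpha\dot H+\tilde\alpha\,\big(\dot H\circ f+(\ell_-\circ f)\dot f\big).
\end{equation}
For the ball, $f=\tau_{2\vp}$ and $\alpha=\tilde\alpha=1/(2\cos\vp)$.

We also need to know how $\Lambda_q$ varies. With $\Delta=\tilde\theta-\theta$, put
\[
G(\theta,\tilde\theta)=\log\frac{H(\tilde\theta)-H(\theta)\cos\Delta-H'(\theta)\sin\Delta}{H(\theta)-H(\tilde\theta)\cos\Delta+H'(\tilde\theta)\sin\Delta},\qquad
\Xi(\theta)=\partial_1G(\theta,f(\theta))+\partial_2G(f^{-1}(\theta),\theta).
\]
Intersecting the two lines shows that $G(\theta,f(\theta))=\log\big(\ell_+(\theta)/\ell_-(f(\theta))\big)$. On a $q$-periodic orbit $(\theta_i)$ we therefore have $\Lambda_q=\sum_iG(\theta_i,\theta_{i+1})$. Along a family of such orbits,
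\begin{equation}\label{eq:Lambda}
\big(\Lambda_q(\theta_0)\big)^{\textstyle\cdot}=\sum_{i=0}^{q-1}\Xi(\theta_i)\dot\theta_i+O\Big(\sum_{i=0}^{q-1}|\dot H(\theta_i)|+|\dot H'(\theta_i)|\Big).
\end{equation}

\subsection{Prescribing the chord map}

We use the theorem of Herman and Yoccoz \cite{He,Yo}: a smooth orientation-preserving circle diffeomorphism with Diophantine rotation number is smoothly conjugate to a rotation.

\begin{lem}\label{lem:dioph}
Arbitrarily $C^\infty$-close to $1$ there is a symmetric $\rho_1$ such that $\Xi(0)\ne0$ and $f=\kappa_1\tau_\omega\kappa_1^{-1}$. Here $\omega/2\pi$ is Diophantine, and $\kappa_1$ is a smooth odd diffeomorphism commuting with $\tau_\pi$.
\end{lem}

\begin{proof}
Consider $\rho=1+tu$ with $u$ symmetric. We first find $u$ such that some Birkhoff sum of $\dot f$ under $\tau_{2\vp}$ is positive everywhere. Let
\[
Y_m(s)=C_m^\beta(\cos s)=\sum_{i=0}^m\frac{(\beta)_i(\beta)_{m-i}}{i!\,(m-i)!}\cos\big((m-2i)s\big)
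\]
be the zonal harmonic of even degree $m\ge2$. For $u=Y_m$, the Funk--Hecke formula and Gegenbauer's equation give $\dot h=\mu_m\cos\vp\,Y_m$, where
\[
\mu_m=\frac{(C_m^\beta)'(\cos\vp)}{\cos\vp\,(C_m^\beta)'(1)},\qquad\text{so that}\qquad \mu_4=\cos^2\vp-\frac{3\sin^2\vp}{n+1}<1 .
\]
By \eqref{eq:var}, $\dot f$ is a positive multiple of $Y_m(\theta+\vp)-\frac{\mu_m}2\big(Y_m(\theta)+Y_m(\theta+2\vp)\big)$. If $\vp\ne\pi/4$, averaging under $\tau_{2\vp}$ removes the frequencies $2$ and $4$. The constant term of $Y_4$ is positive, so $u=Y_4$ works. If $\vp=\pi/4$, then
\[
\mu_4=\frac{n-2}{2(n+1)},\qquad \mu_6=\frac{n^2-6n-12}{4(n+1)(n+3)},
\]
and the averages of $\dot f$ for $Y_4$ and $Y_6$ are positive multiples of
\[
1-\frac{n+2}{n-2}\cos4\theta\qquad\text{and}\qquad1-\frac{3n+12}{3n+4}\cos4\theta .
\]
The two coefficients differ, so a linear combination of $Y_4$ and $Y_6$ works.

Next, $\Xi(0)$ equals $-(\ell_+^{-1}+\ell_-^{-1})h''(0)$ plus a smooth function of $f^{\pm1}(0)$ and of the values of $h,h'$ at $0,f^{\pm1}(0)$. For the ball, $J_0$ commutes with the spherical Laplacian, so the divergence theorem on a cap shows that $\dot h''(0)$ is a positive multiple of $u'(\vp)$. By Lemma \ref{lem:basic} and \eqref{eq:var},
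\[
\dot\Xi(0)=-Cu'(\vp)+O(\|u\|_\infty),\qquad C>0 .
\]
This functional is not zero. After a small change of $u$ we have $\dot\Xi(0)\ne0$, and the Birkhoff sum is still positive.

For small $t>0$ it follows that $\Xi(0)\ne0$ and that the rotation angle of $f$ exceeds $2\vp$. That angle is continuous in $t$, so it is $2\pi$ times a Diophantine number for some arbitrarily small $t$. The conjugacy is unique once $\kappa_1(0)=0$. Since $f\in\cG$, it is then odd and commutes with $\tau_\pi$.
\end{proof}

The next proposition changes the dynamics while keeping the density fixed.

\begin{prop}\label{prop:prescribe}
For every $g\in\cG$ near $\tau_\omega$ there is a smooth symmetric $\rho_g$ with chord map $\kappa_g\,g\,\kappa_g^{-1}$, where $\kappa_g$ is odd and commutes with $\tau_\pi$. The pair $(\rho_g,\kappa_g)$ depends continuously on $g$ in $C^\infty$, and equals $(\rho_1,\kappa_1)$ for $g=\tau_\omega$.
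\end{prop}

\begin{proof}
Let $H\in C^3$ be symmetric, let $\vartheta$ be smooth, odd and $\pi$-periodic, and put $\kappa=\kappa_1\circ(\mathrm{id}+\vartheta)$. We must solve
\[
\Phi(H,\vartheta,g):=\Psi_0\big(\Gamma(H,\kappa g\kappa^{-1})\big)-H=0 .
\]
By \eqref{eq:var} and Lemma \ref{lem:basic}, the derivative of $\Psi_0\circ\Gamma$ at $(H,f)\in C^3$ in the direction $(\dot H,\dot f)\in C^2$ is jointly continuous with values in $C^3$. The embedding $C^3\subset C^2$ is compact. So $\Psi_0\circ\Gamma$ is a $C^1$ map from $C^3$ to $C^3$ with compact derivative, and $\partial_H\Phi$ is Fredholm.

We claim that, at the solution given by $\rho_1$, the range of $(\partial_H\Phi,\partial_\vartheta\Phi)$ contains every smooth symmetric $w$. For a smooth symmetric $u$, put $\dot\rho=u$ and $\dot H=D\Psi_0(\rho_1)u-w$, and define $\dot f$ by \eqref{eq:var}. Then $\dot\Phi=w$, provided that $\dot f$ comes from some $\vartheta$, that is,
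\begin{equation}\label{eq:cohom}
\vartheta(x+\omega)-\vartheta(x)=\dot f(\kappa_1(x))/\kappa_1'(x+\omega).
\end{equation}
Let $u$ be a nonnegative bump of height $1$ and width $\eta$ about $\Theta$. The term $u\circ s_+$ contributes at least $c\eta$ to the mean of the right side of \eqref{eq:cohom}. On the other hand $D\Psi_0(\rho_1)u=O(\eta^{n-1})=o(\eta)$. So for small $\eta$, a suitable multiple of $u$ makes that mean vanish. As $\omega/2\pi$ is Diophantine, \eqref{eq:cohom} then has a unique smooth solution of mean zero. Since $\dot f$ is tangent to a curve in $\cG$, the right side is $\pi$-periodic and invariant under $x\mapsto-x-\omega$. Hence $\vartheta$ is odd and $\pi$-periodic, which proves the claim.

Let $Y$ be the $L^2$-orthogonal complement of $\ker\partial_H\Phi$ in the symmetric $C^3$ functions. By the claim, there is a finite-dimensional space $V$ of smooth $\vartheta$ such that $(\partial_H\Phi,\partial_\vartheta\Phi)$ is an isomorphism on $Y\times V$. Apply the implicit function theorem on $(\Psi_0(\rho_1)+Y)\times V$, with $g$ as a parameter. Smoothness of $H$, and continuity in $C^\infty$, follow from $H=\Psi_0(\Gamma(H,f))$, because $\Psi_0$ gains one derivative.
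\end{proof}

\subsection{Bodies with a dichotomy}

The axis of revolution gives rise to the finite sets
\[
X=\Theta\cup s_-^{-1}(\Theta),\qquad Z=\Theta\cup s_+(\Theta)\cup s_-(\Theta)=s_-\big(X\cup f(\Theta)\big).
\]
If $x\in s_-^{-1}(\Theta)$, then $s_+(-x)=s_-(x)$ in $\T$. Hence
\begin{equation}\label{eq:X}
-x\in\{x,f^{-1}(x)\}\qquad\text{for all }x\in X .
\end{equation}

\begin{defn}
A smooth $\rho$ has a \emph{dichotomy of level} $R$ if there are integers $q,i_0\ge1$ and disjoint compact sets $\cA,\cR\subset\T\setminus X$ such that
\begin{gather}
f(\cA)\subset\inte\cA,\qquad f^{-1}(\cR)\subset\inte\cR,\qquad f^{i_0}(\T\setminus\inte\cR)\subset\inte\cA,\label{eq:D1}\\
\Lambda_q>(2R+2)\,|\log(f^q)'|\ \text{ on }\cA,\qquad -\Lambda_q>(2R+2)\,|\log(f^q)'|\ \text{ on }\cR.\label{eq:D2}
\end{gather}
\end{defn}

These conditions persist, with the same data, under $C^3$-small even perturbations of $\rho$.

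\begin{prop}\label{prop:base}
For every $R$, there are symmetric functions $\rho_*$ arbitrarily $C^\infty$-close to $1$ that have a dichotomy of level $R$.
\end{prop}

\begin{proof}
Choose $\omega'$ near $\omega$ such that $\omega'/2\pi$ is rational, with denominator $q$, and such that $\Xi(0)\ne0$ still holds for $g=\tau_{\omega'}$. Write $\kappa=\kappa_g$.

\emph{Step 1. There is a conjugate of $\tau_{\omega'}$, arbitrarily close to it, for which $\Lambda_q\not\equiv0$.} Fix $x$ with $x/\pi$ irrational and $\Xi(\kappa(x))\ne0$. Let $\sigma$ be smooth, odd and $\pi$-periodic, with $|\sigma|\le1=\sigma(x)$, and put
\[
g_t=(\mathrm{id}+t\sigma)\,\tau_{\omega'}\,(\mathrm{id}+t\sigma)^{-1}\in\cG .
\]
The solution $(H,\vartheta)$ in the previous proof is differentiable in $t$. At $t=0$,
\[
\partial_H\Phi\,\dot H+\partial_\vartheta\Phi\,\dot\vartheta=-D\Psi_0\,u_\sigma,
\]
where $u_\sigma$ is the variation of $\rho$ caused by $g_t$ with $H$ and $\vartheta$ held fixed.

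Now let the support of $\sigma$ shrink to $\{\pm x,\pm x+\pi\}$. By \eqref{eq:var}, $u_\sigma$ stays bounded and tends to $0$ off a finite set, so $D\Psi_0u_\sigma\to0$ uniformly. In the uniform norm, $\partial_H\Phi$ is again minus the identity plus a compact operator. The operator on the left is injective on $\overline Y\times V$, where $\overline Y$ is the uniform closure, because its kernel consists of smooth functions by Lemma \ref{lem:basic}. So it is bounded below. Thus $\dot H\to0$ uniformly and $\dot\vartheta\to0$. Applying Lemma \ref{lem:basic} to $\dot H=D\Psi_0\dot\rho$, we also get $\dot H'\to0$ off $\Theta$.

The points $\theta_i=\kappa_{g_t}\big((\mathrm{id}+t\sigma)(x+i\omega')\big)$ form a periodic orbit that avoids $\Theta$, and
\[
\dot\theta_i=\kappa'(x+i\omega')\,\sigma(x+i\omega')+o(1).
\]
Of the points $x+i\omega'$, only $x$ and possibly $x+\pi$ remain in the support of $\sigma$. By \eqref{eq:Lambda}, the variation of $\Lambda_q(\theta_0)$ tends to $\Xi(\kappa(x))\kappa'(x)$ or to twice this number. Hence $\Lambda_q\not\equiv0$ for some $\sigma$ and all small $t\ne0$. Fix such $\sigma$ and $t$, and put $\chi=\mathrm{id}+t\sigma$.

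\emph{Step 2. Adding a slow drift.} Use the coordinate $\kappa_{g_t}\circ\chi$, in which $f=\tau_{\omega'}$. Let $T\Z=\omega'\Z+\pi\Z$. In this coordinate $\Lambda_q$ is $T$-periodic, it is odd by \eqref{eq:rev}, and $X\subset\frac T2\Z$ by \eqref{eq:X}. Choose $x_0$ with $\Lambda_q(x_0)>0$. Then $x_0\notin\frac T2\Z$. Let $\phi_\eta$ be the flow of the vector field
\[
\pm\big(\cos(2\pi x/T)-\cos(2\pi x_0/T)\big),
\]
with the sign chosen so that $x_0+T\Z$ are its sinks and $-x_0+T\Z$ are its sources. The field is even and $T$-periodic, so $g=\chi\tau_{\omega'}\phi_\eta\chi^{-1}$ belongs to $\cG$.

Let $\rho_*=\rho_g$. Let $\cA$ and $\cR$ be the images under $\kappa_g\circ\chi$ of fixed small closed intervals about the sinks and the sources. For every small $\eta>0$, these sets avoid $X$ and satisfy \eqref{eq:D1} with some $i_0$. As $\eta\to0$ we have $(f^q)'\to1$, while $\Lambda_q$ stays bounded away from $0$ on $\cA$ and $\cR$, with the required signs. So \eqref{eq:D2} holds for small $\eta$.
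\end{proof}

\section{Deformations of a body with a dichotomy}\label{sec:def}

In this section $\rho_*$ is symmetric and has a dichotomy of level $R$, and $\rho$ is smooth, even and close to $\rho_*$. We fix $j$ and put
\[
\gamma=\beta+j\ge\tfrac12,\qquad \langle D\rangle=(1-\partial_\theta^2)^{1/2},\qquad \cL=\langle D\rangle^{\gamma+1}D\Psi_j(\rho).
\]

\subsection{Preliminary results}

Let $\|\cdot\|_r$ be the norm of the Sobolev space $H^r(\T)$. A function $B$ depending on $\rho$ is \emph{tame} if $\|B\|_{C^r}\le C_r\|\rho\|_{r+d}$ for all $r$. A linear operator $E$ depending on $\rho$ has \emph{order} $a\in\Z$ if
\[
\|Ew\|_r\le C\big(\|w\|_{r+a}+\|\rho\|_{r+d}\|w\|_d\big)\qquad\text{for all integers }d\le r\le R-d .
\]
Both estimates are required for some $d$, whenever $\|\rho-\rho_*\|_{2d}$ is small. Orders add under composition, with a larger $d$. An operator is \emph{smoothing} if it has every order. It is \emph{smoothing near} $\Theta$ if it becomes smoothing when followed by a cutoff equal to $1$ near $\Theta$.

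Cutoffs never depend on $\rho$. Constants, cutoffs and the required smallness may depend on $\rho_*$ and $R$. However, \emph{every order and every loss $d$ that we use is bounded in terms of $n$ alone}. This allows us to choose $R$ at the end.

Algebraic operations, differentiation, integration, composition, inversion and the implicit function theorem preserve tameness \cite[Part II.2]{Ham}. By the description in Lemma \ref{lem:basic}, the functions $\Psi_j(\rho),A_j,B_j,s_\pm,\ell_\pm,f$ are tame, $\cL$ has finite order, and
\begin{equation}\label{eq:taylor}
\|\Psi_j(\rho+u)-\Psi_j(\rho)-D\Psi_j(\rho)u\|_d\le C\|u\|_{2d}^2
\end{equation}
for $d\ge4$. Let $\Pi$ be the projection onto nonnegative frequencies. We need the following standard facts.

\begin{fact}\label{fact}
\begin{enumerate}
\item[(a)] Multiplication by a tame function, and composition with a tame orientation-preserving diffeomorphism, have order $0$ and commute with $\Pi$ up to smoothing operators.
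\item[(b)] Let $B(t,\theta)$ be tame and supported near the diagonal, and let $B^\circ(\theta)=B(\theta,\theta)$. Up to an operator of order $-1$,
\[
\langle D\rangle^{\gamma+1}\int\big(\pm(\theta-t)\big)_+^\gamma B(t,\theta)w(t)\,dt=\big(z\Pi+\bar z(1-\Pi)\big)(B^\circ w),
\]
where $z=e^{\mp i\pi(\gamma+1)/2}\int_0^\infty x^\gamma e^{-x}dx$. This operator and $\langle D\rangle^{\gamma+1}$ are smoothing between cutoffs with disjoint supports.
\end{enumerate}
\end{fact}

Indeed, the commutators in (a) and the operators between cutoffs in (b) have tame kernels. In (b), replacing $B$ by $B^\circ(t)$ times a cutoff in $\theta-t$ gives a convolution with the stated leading symbol. The difference has the same form with exponent $\gamma+1$, and is estimated by expanding its amplitude in a double Fourier series.

\begin{lem}\label{lem:symbol}
Let $\chi$ be an even cutoff that vanishes near $Z$. On even functions, $\cL\chi$ is smoothing near $\Theta$, and up to an operator of order $-1$,
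\[
\cL(\chi u)=\sum_\pm\Big[\Pi\big(c_\pm\cdot(\chi u)\circ s_\pm\big)+(1-\Pi)\big(\bar c_\pm\cdot(\chi u)\circ s_\pm\big)\Big].
\]
Here
\[
c_\pm=\frac{C\,\zeta_\pm}{A_j|\sin\theta|^\beta}\;\ell_\pm^\gamma\,s_\pm'\,(\varpi\circ s_\pm),\qquad \varpi(s)=\rho(s)^{n-1-\beta}|\sin s|^\beta,\qquad C>0,
\]
and $\zeta_\pm$ has modulus $1$ and is locally constant off $\Theta\cup s_\pm^{-1}(\Theta)$.
\end{lem}

\begin{proof}
Integration over parallels gives
\begin{equation}\label{eq:kernel}
\begin{split}
J_ju(\theta)&=\tfrac12|\Sph^{n-3}|\int_\T I(s,\theta)\,\rho(s)^{n-1}|\sin s|^{2\beta}u(s)\,ds,\\
I(s,\theta)&=\int_{-1}^1\Big(\frac{1+z}2\,p(s,\theta)+\frac{1-z}2\,p(s,-\theta)\Big)_+^j(1-z^2)^{\beta-1}dz .
\end{split}
\end{equation}
The function $I$ is even in each variable, and it is smooth off the curves $p(s,\pm\theta)=0$. By evenness it suffices to treat $p(s,\theta)=0$. If $s\in\operatorname{supp}\chi$, then at such a point $\theta\notin\Theta$ and
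\[
a:=\tfrac12\big(p(s,\theta)-p(s,-\theta)\big)=\rho(s)\sin s\sin\theta\ne0 .
\]
The expression in parentheses is $p-a(1-z)$. If $a>0$, the substitution $1-z=py/a$ gives $I=p_+^\gamma\,|a|^{-\beta}I_0(p/a)$, where
\[
I_0(x)=\int_0^1(1-y)^jy^{\beta-1}(2-xy)^{\beta-1}dy
\]
is smooth and positive near $0$. If $a<0$, use $x_+^j=x^j-(-1)^j(-x)_+^j$. Then $I$ is a smooth function plus $(-1)^{j+1}(-p)_+^\gamma|a|^{-\beta}I_0(p/a)$.

Near each branch of the curve substitute $s=s_\pm(t)$. Then $p$ is $\pm(\theta-t)$ times a positive tame function, which equals $\ell_\pm$ on the diagonal. The lemma follows from Fact \ref{fact} and \eqref{eq:DPsi}.
\end{proof}

The next lemma is where the dichotomy is used. It leaves enough freedom to keep the solution away from $Z$.

\begin{lem}\label{lem:shift}
Let $\chi_0$ be a cutoff that vanishes near $\Theta$. There is an operator $w\mapsto y$ of order $0$, with complex values, such that $y$ vanishes on a fixed neighborhood of $Z$ and
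\[
c_+\cdot(y\circ s_+)+c_-\cdot(y\circ s_-)=\chi_0w .
\]
\end{lem}

\begin{proof}
In terms of $v=s_-'\cdot(\varpi y)\circ s_-$ the equation reads
\[
v-Tv=g,\qquad Tv=-\frac{\zeta_+}{\zeta_-}\Big(\frac{\ell_+}{\ell_-}\Big)^\gamma f'\cdot(v\circ f),\qquad g=\frac{A_j|\sin\theta|^\beta}{C\zeta_-\ell_-^\gamma}\,\chi_0w .
\]
We will find a solution that vanishes on a neighborhood of $X\cup f(\Theta)$ independent of $\rho$ and of $\zeta_\pm$. Then $v$ vanishes near the jumps of $\zeta_-$, and $v\circ f$ vanishes near those of $\zeta_+$. So we may replace $\zeta_\pm$ by fixed smooth functions of modulus $1$ that differ from them only very near the jumps.

For $\rho=\rho_*$, consider
\[
\cA'=\cA\cup\bigcup_{i\ge0}f^i(X),\qquad \cR'=\cR\cup\bigcup_{i\ge1}f^{-i}(X).
\]
By \eqref{eq:D1}, these are obtained from $\cA$ and $\cR$ by adding finitely many points. They are disjoint. Indeed, otherwise $x'=f^i(x)$ for some $x,x'\in X$ and $i\ge1$. By \eqref{eq:X} and \eqref{eq:rev},
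\[
f^{i-a'}(x)=-x'=f^{-i}(-x)=f^{-i-a}(x)\qquad\text{with }a,a'\in\{0,1\}.
\]
So $x$ is periodic. But all periodic points lie in $\cA\cup\cR$, which avoids $X$.

Choose a smooth $\psi$ that equals $0$ near $\cA'$ and $1$ near $\cR'$, and put
\begin{equation}\label{eq:series}
v=\sum_{i\ge0}T^i(\psi g)-\sum_{i\ge1}T^{-i}\big((1-\psi)g\big).
\end{equation}
For $\rho$ near $\rho_*$, every term vanishes on a fixed neighborhood of $X$. If the series converge, then $v-Tv=g$. Since $v=g=0$ near $\Theta$, this forces $v=0$ near $f(\Theta)$ as well.

It remains to estimate \eqref{eq:series}. The functions that vanish on $\cA$ form a $T$-invariant space, which contains $\psi g$. For $g_1$ in this space write $T^ig_1=W_i\cdot(g_1\circ f^i)$, where
\[
|W_i|=e^{\gamma\Lambda_i}(f^i)' .
\]
If $f^i(\theta)\notin\cA$, then $f^m(\theta)\in\cR$ for $0\le m\le i-i_0$. At such points \eqref{eq:D2} and $\gamma\ge1/2$ give
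\[
|W_i|\,\big((f^i)'\big)^{r-1/2}\le C\lambda^i\qquad(0\le r\le R),
\]
with $\lambda<1$. Fix $i$ with $C\lambda^i\le1/4$. A change of variables gives $\|T^ig_1\|_0\le\frac14\|g_1\|_0$. It also bounds the term of $(T^ig_1)^{(r)}$ that contains $g_1^{(r)}$ by $\frac14\|g_1^{(r)}\|_0$. The other terms are at most $C\sum_{m<r}\|\rho\|_{r-m+d}\|g_1\|_m$. By interpolation,
\[
\|T^ig_1\|_r\le\tfrac12\|g_1\|_r+C\|\rho\|_{r+d}\|g_1\|_0 .
\]
Iterating these two inequalities shows that the first series converges in $H^r$ and has order $0$. The second series is treated in the same way, with $T^{-1}$ acting on functions that vanish on $\cR$, using \eqref{eq:D2} on $\cA$.
\end{proof}

Near the directions of the axis we solve the equation by a different method.

\begin{lem}\label{lem:pole}
There is an operator $S_0$ of finite order on even functions, whose values vanish on a fixed neighborhood of $\Theta$, such that $\cL S_0-\mathrm{id}$ is smoothing near $\Theta$.
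\end{lem}

\begin{proof}
We solve $J_ju=w$ near $\theta=0$, up to a smoothing error, with $u$ supported near $\pm\vp$. The same construction near $\theta=\pi$ uses a function supported near $\pm(\pi-\vp)$. Since $\vp\ne\pi/2$, each of the two contributes a smoothing term near the other point. Applying this to $A_j\langle D\rangle^{-\gamma-1}w$ in place of $w$ proves the lemma, by \eqref{eq:DPsi} and Fact \ref{fact}(b).

In \eqref{eq:kernel} put $s=s_+(\sigma)$, with $\sigma$ and $\theta$ small. Then $p(s,\pm\theta)=(\pm\theta-\sigma)p_\pm$, where the positive functions $p_\pm$ are exchanged by $\theta\mapsto-\theta$. Replace $z$ by $y\in[-1,1]$, where
\[
1\pm z=\frac{\Omega\,(1\pm y)}{p_\pm},\qquad \frac1\Omega=\frac{1+y}{2p_+}+\frac{1-y}{2p_-}.
\]
The expression in parentheses in \eqref{eq:kernel} becomes $\Omega\,(\theta y-\sigma)$, and
\[
(1-z^2)^{\beta-1}dz=\big(\Omega^2/p_+p_-\big)^\beta(1-y^2)^{\beta-1}dy .
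\]
Moreover $1/\Omega$ is an affine function of $\theta y$ whose coefficients are even in $\theta$. Therefore
\begin{equation}\label{eq:pole}
J_ju(\theta)=\int_{-1}^1F(\theta,\theta y)(1-y^2)^{\beta-1}dy,\qquad F(\theta,t)=\int_{-\infty}^t(t-\sigma)^jB(\sigma,\theta,t)\,u(s_+(\sigma))\,d\sigma,
\end{equation}
where $B$ is tame, positive and even in $\theta$. We seek $u\circ s_+=V^{(j+1)}$, with $V$ even and supported near $0$. Integration by parts gives
\[
F(\theta,t)=B(t,\theta,t)V(t)+\int_0^t\tilde B(\sigma,\theta,t)V(\sigma)\,d\sigma+\int_{-\infty}^0\tilde B(\sigma,\theta,t)V(\sigma)\,d\sigma
\]
with $\tilde B$ tame. The last term is smoothing, and we drop it.

The operator $\cP V(\theta)=\int_{-1}^1V(\theta y)(1-y^2)^{\beta-1}dy$ is invertible on smooth even functions on any interval $[-\eta,\eta]$. Its inverse is
\[
\cP^{-1}w(x)=C\,x\,(x^{-1}\partial_x)^n\Big[x^{2n-1}\int_0^1w(\lambda x)\lambda^{2\beta}(1-\lambda^2)^{n-\beta-1}d\lambda\Big],
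\]
as one checks on monomials, and it loses at most $n$ derivatives. If $w$ is the integral in \eqref{eq:pole}, then by Fubini's theorem the bracket equals
\[
\frac12\int_{-x}^x(x^2-t^2)^{n-1}\int_0^1F\Big(\sqrt{t^2+\mu(x^2-t^2)},\,t\Big)\mu^{\beta-1}(1-\mu)^{n-\beta-1}d\mu\,dt .
\]
The derivatives $x^{-1}\partial_x$ act on $F$ as $\mu\,\theta^{-1}\partial_\theta$, so they never fall on $V$. Only the last one produces a boundary term, which is a positive multiple of $F(x,x)+F(x,-x)$. After the substitution $t=\lambda x$, our equation becomes
\[
a(x)V(x)+x\int_0^1b(x,\lambda)V(\lambda x)\,d\lambda=\cP^{-1}w(x).
\]
Here $a>0$, the functions $a$ and $b(\cdot,\lambda)$ are tame uniformly in $\lambda$, and the left side is even when $V$ is.

On a small fixed interval $[-\eta,\eta]$, the integral term divided by $a$ has norm at most $1/2$ in $C^0$. So a Neumann series solves the equation. After $r$ differentiations, the highest order part of the integral term only acquires the factor $\lambda^r\le1$. Induction and interpolation then show that $w\mapsto V$ has finite order. Finally, multiply $V$ by an even cutoff that is supported in $(-\eta,\eta)$ and equals $1$ near $0$. This does not affect the equation near $\theta=0$.
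\end{proof}

Let $P_N$ be the projection onto the frequencies of absolute value at least $N$.

\begin{prop}\label{prop:inverse}
There is $d=d(n)$ with the following property. If $R\ge4d$, then there exist $N$, a neighborhood $U'$ of $\Theta$, and operators $Q_\rho$ on even real functions, defined when $\|\rho-\rho_*\|_{2d}$ is small, such that
\[
P_ND\Psi_j(\rho)\,Q_\rho=P_N,\qquad Q_\rho w=0\ \text{ on }U',\qquad Q_{\iota\rho}\,\iota=\iota\,Q_\rho,
\]
and
\begin{equation}\label{eq:Q}
\|Q_\rho w\|_r\le C\big(\|w\|_{r+d}+\|\rho\|_{r+d}\|w\|_d\big)\qquad(0\le r\le R-d).
\end{equation}
The map $(\rho,w)\mapsto Q_\rho w$ is continuous from $C^\infty\times C^\infty$ to $L^2$.
\end{prop}

\begin{proof}
Let $\chi_0$ be an even cutoff that vanishes near $\Theta$. For even real $w$, take $y$ from Lemma \ref{lem:shift}. Choose an even cutoff $\chi$ that vanishes near $Z$ and satisfies $\chi y=y$ for all $w$. Put
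\[
u(s)=\chi(s)\big(\Pi y(s)+\Pi y(-s)\big).
\]
The function $\Pi y(-s)$ has no positive frequencies. By Lemma \ref{lem:symbol} and Fact \ref{fact}(a), the operator $w\mapsto\Pi(\cL u-\chi_0w)$ has order $-1$. Since $\cL u-\chi_0w$ is even, the same is true without $\Pi$. Put $S[\chi_0]w=\operatorname{Re}u$. The error is smoothing near $\Theta$, so
\[
\cL S[\chi_0]=\chi_0+\chi_1E_1+\text{smoothing},
\]
where $E_1$ has order $-1$ and $\chi_1$ is another even cutoff vanishing near $\Theta$. Replacing $S[\chi_0]$ by $S[\chi_0]-S[\chi_1]E_1$ gives an error of the same form and of order $-2$. Continuing, we obtain for each $m$ an operator $S_m$ of order $0$ such that $\cL S_m-\chi_0$ has order $-m$.

Let $E_0=\cL S_0-\mathrm{id}$. By Lemma \ref{lem:pole}, it has some finite order $m-1$, and $(1-\chi_0)E_0$ is smoothing for a suitable $\chi_0$. Then $S=S_0-S_mE_0$ satisfies
\[
\cL S=\mathrm{id}+E,\qquad E\text{ of order }-1 ,
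\]
and the values of $S$ vanish on a fixed neighborhood of $\Theta$.

Let $d_0$ be the loss of $E$. For $\|\rho-\rho_*\|_{2d_0+1}$ small, we have $\|P_NEw\|_{d_0}\le CN^{-1}\|w\|_{d_0}$. Fix $N\ge2C$. Then $\mathrm{id}+P_NE$ is invertible on the even functions in $P_NH^{d_0}$. If $y+P_NEy=w$, then
\[
\|y\|_r\le\|w\|_r+C\big(\|y\|_{r-1}+\|\rho\|_{r+d_0}\|y\|_{d_0}\big),
\]
so the inverse has order $0$, by induction on $r$. The operator
\[
Q_\rho=S\,(\mathrm{id}+P_NE)^{-1}\langle D\rangle^{\gamma+1}P_N
\]
is a right inverse as required, and satisfies \eqref{eq:Q} once $d$ is large enough. Each operator used is strongly continuous in $\rho$, and the series converge locally uniformly, which gives the continuity. To obtain the symmetry, replace $Q_\rho$ by $\frac12(Q_\rho+\iota Q_{\iota\rho}\iota)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:flex}}

We run Moser's version \cite{Mo} of Newton's method. With $d\ge4$ from Proposition \ref{prop:inverse}, large enough for all the estimates above, put
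\[
a=8d+k+2,\qquad b=4d+2,\qquad r=2d+b+2a+1,\qquad R=r+d .
\]
By Proposition \ref{prop:base}, choose $\rho_*$ with a dichotomy of level $R$ and $\|\rho_*-1\|_{C^k}<\eps/2$. Take $N$, $U'$ and $Q_\rho$ from Proposition \ref{prop:inverse}. Let $\chi$ be a symmetric cutoff that equals $1$ off $U'$ and $0$ on a smaller neighborhood $U$ of $\Theta$. Put
\[
\mathcal F(\rho)=P_N\big(\Psi_j(\rho)-\Psi_j(\rho_*)\big).
\]
Let $t_{i+1}=t_i^{3/2}$ with $t_0$ large. Starting from $\rho^{(0)}=\rho_*+u$, define smooth functions by
\[
v_i=Q_{\rho^{(i)}}\mathcal F(\rho^{(i)}),\qquad u_i=\chi\,(1-P_{t_i})v_i,\qquad \rho^{(i+1)}=\rho^{(i)}-u_i .
\]
We claim that
\begin{equation}\label{eq:ind}
\|\mathcal F(\rho^{(i)})\|_d\le t_i^{-a},\qquad \|\rho^{(i)}\|_{r+2d}\le t_i^{\,b}.
\end{equation}
The constants below do not depend on $t_0$. For $i=0$, the claim holds if $t_0$ is large and $\|u\|_{r+2d}$ is small in terms of $t_0$.

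Assume \eqref{eq:ind} up to $i$. By \eqref{eq:Q} and the tameness of $\Psi_j$, we have $\|v_i\|_0\le Ct_i^{-a}$ and $\|v_i\|_r\le Ct_i^{\,b}$. Hence
\begin{equation}\label{eq:step}
\|u_i\|_{2d+k+1}\le Ct_i^{2d+k+1-a}\le Ct_i^{-1},
\end{equation}
so $\rho^{(i+1)}$ stays in the domain of $Q_\rho$. Also
\[
\|\rho^{(i+1)}\|_{r+2d}\le Ct_i^{2d+b}=Ct_i^{-1}t_{i+1}^{\,b}.
\]
Since $\chi v_i=v_i$, we have $v_i-u_i=\chi P_{t_i}v_i$. Since $D\mathcal F(\rho^{(i)})v_i=\mathcal F(\rho^{(i)})$, inequality \eqref{eq:taylor} gives
\[
\|\mathcal F(\rho^{(i+1)})\|_d\le C\|P_{t_i}v_i\|_{2d}+C\|u_i\|_{2d}^2\le Ct_i^{2d-r+b}+Ct_i^{4d-2a}\le Ct_i^{-1}t_{i+1}^{-a}.
\]
This proves \eqref{eq:ind} for large $t_0$.

By \eqref{eq:step}, the sequence $\rho^{(i)}$ converges in $H^{2d+k+1}\subset C^k$, uniformly in $u$. Its limit $\rho[u]$ depends continuously on $u$, and is within $\eps$ of $1$ if $t_0$ is large. It satisfies $\mathcal F(\rho[u])=0$, which is (ii). Every $u_i$ vanishes on $U$, which gives (i). Every step commutes with $\iota$, which gives (iii). \qed

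\subsection{Proof of Theorems \ref{thm:sym} and \ref{thm:fam}}

We use three results from topology.
\begin{itemize}
\item The zero set of a continuous odd map $\Sph^M\to\R^l$ has dimension at least $M-l$ (Bourgin--Yang \cite{Bo,Ya}).
\item A continuous map from a compact metric space of finite dimension $M'>l$ to $\R^l$ has a fiber of dimension at least $M'-l$ \cite[Theorem VI 7]{HW}.
\item A compact metric space of finite positive dimension contains a compact connected subset of the same dimension \cite[Theorem VI 8]{HW}.
\end{itemize}

Let $\delta<1/2$. Apply Theorem \ref{thm:flex} with $\eps$ so small that all the bodies $K(\rho[u])$ are convex with positive curvature. The smooth zonal functions $u$ that are supported in $U$ and satisfy $\iota u=-u$ form an infinite-dimensional space. Let $\Sigma$ be a small sphere about $0$, of dimension $m+2N+2$, in a finite-dimensional subspace of it. On $\Sigma$, the map $u\mapsto K^u:=K(\rho[u])$ is continuous. It is injective by (i), and $K^{-u}=-K^u$ by (iii).

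Let $\pi_u$ be the polynomial in (ii). The odd part of $\pi_u$ and the first coordinate of the barycenter of $K^u$ together define a continuous odd map $\Sigma\to\R^{N+1}$. Its zero set has dimension at least $m+N+1$. On this set, the barycenter of $K^u$ is the origin and $\Psi_j(\rho[u])$ is invariant under $\iota$.

The map $u\mapsto(\pi_u,|K^u|)$ sends this zero set to $\R^{N+1}$. So it is constant on a compact connected subset $\Sigma'$ of dimension at least $m$. The bodies $K^u$, $u\in\Sigma'$, have the same volume. They also have the same origin-symmetric floating body if $j=0$, and the same origin-symmetric Ulam floating body if $j=1$. A common dilation makes their volume $1$.

A center of symmetry of $K^u$ would be its barycenter, the origin. This is impossible, since $-K^u=K^{-u}\ne K^u$. In particular $K^u$ is not a ball, so it has only one axis of revolution. A congruence between two members of the family therefore fixes the origin and the axis, and maps $K^u$ to $\pm K^u$.

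Finally, the barycenters are at the origin. By \eqref{eq:compl}, the family constructed for $j=1$ also has a common origin-symmetric Ulam floating body at density $1-\delta$. This covers the densities above $1/2$. \qed

\end{document}
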